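# Weak Expander Decomposition with an Optimal Number of Inter-Cluster Edges Using Repeated Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak $\phi$-flow decomposition of a graph $G$ with $n$ vertices and $m$ edges is a partition of its vertices into clusters such that every degree-respecting multicommodity demand inside the clusters can be routed in $G$ with congestion $1/\phi$. We give a randomized polynomial time algorithm that finds such a partition with $O(\phi m\log n)$ inter-cluster edges. This is optimal up to a constant factor. The best published bound, even for existence, is $O(\phi m\log n\log\log n)$ [Anand, 2026].

We also obtain the optimal bound for the spectral version of the problem. For all constants $\epsilon,\eta>0$, in time $\tilde O(m+n^{1+\eta})$, we cut an $\epsilon$ fraction of the edges and get weak spectral gap $\Omega(1/\log n)$. Recursive partitioning gives only $\Omega(1/\log^2 n)$.

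Both results round a fractional clustering by giving each vertex $t$ independent samples from it. The cost of this rounding grows like $\sqrt t$, while the information left unresolved decays like $1/t$. Our clusters expand in $G$, and we do not show that they induce expanders.

## 1 Introduction

A graph is a *$\phi$-expander* if at least $\phi\min(\mathrm{vol}(S),\mathrm{vol}(V\setminus S))$ edges leave every vertex set $S$, where the volume of a set is its total degree. It is a *$\phi$-flow expander* if every multicommodity demand in which each vertex takes part at most its degree can be routed with congestion $1/\phi$. The second property implies the first, and can be stronger by a factor of $\log n$ [LR].

An *expander decomposition* splits the vertices into clusters that induce expanders. It has *overhead* $\gamma$ if at most $\gamma\phi m$ edges join different clusters. The hypercube forces $\gamma=\Omega(\log n)$ [AALO]. We study whether this bound can be attained.

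The standard method finds a sparse cut and recurses. Exact sparsest cuts give overhead $O(\log n)$, but are NP-hard to find. The approximation of [ARV] gives $O(\log^{3/2}n)$. In time $\tilde O(m/\phi)$, Saranurak and Wang [SW] achieved $O(\log^3 n)$. Agassy, Dorfman and Kaplan [ADK] reduced this to $O(\log^2 n)$ with a spectral cut player, leaving one logarithmic factor to the lower bound.

For flow expanders the recursion gives overhead $O(\log^2 n)$. Bansal, Jambulapati and Saranurak [BJS] improved this to $\log^{1+o(1)}n$, and Anand [Ana] to $O(\log n\log\log n)$, both in polynomial time. Whether $O(\log n)$ is possible for flows is open even with unlimited time.

The gap is wider if we measure expansion by the second eigenvalue of the normalized Laplacian. When a constant fraction of the edges may be cut, recursive spectral partitioning [KVV] gives eigenvalue $\Omega(1/\log^2 n)$. The hypercube only rules out $\omega(1/\log n)$.

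**Weak decompositions:** Many applications do not need the clusters to induce expanders. It suffices that all clusters expand *simultaneously in $G$*, where the routing for one cluster may use edges outside it. Such decompositions are called *weak* (Definition 2.1). The congestion approximators and maximum flow algorithms of [LRW, FLL] are built from them. They also suffice for contracting the clusters while preserving flows (Corollary 4.3). The hypercube lower bound applies to them as well. For flows and for eigenvalues in general graphs, we know of no published upper bound for weak decompositions better than those above.

**Our contribution:** We determine the optimal bounds for weak decompositions.

1. Every capacitated graph, with any vertex weights, has a weak flow decomposition of overhead $O(\log n)$, and we can find one in expected polynomial time (Theorem 4.1).
2. Every graph has a partition that cuts an $\epsilon$ fraction of the edges and has weak spectral gap $\Omega_\epsilon(1/\log n)$ (Theorem 4.2). We find it in time $\tilde O(m+n^{1+\eta})$ for any constant $\eta>0$. In particular, when $\phi=\Theta(1/\log n)$ and $m\ge n^{1+\Omega(1)}$, we get a weak cut decomposition of optimal overhead in near linear time.

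We maintain a partition together with a fractional clustering, and measure how much the fractional clustering reveals about a vertex beyond its cluster. We drive this quantity down by refining the partition with correlated samples. The costs of the successive refinements form a geometric series, so the number of scales does not appear in the bound.

These results fall short of the full problem in two ways. First, we do not obtain overhead $O(\log n)$ for *induced* flow expanders, because our routings may cross cluster boundaries. Second, the algorithm of Theorem 4.1 is polynomial rather than near linear.

**Further related work:** Räcke [Räc] achieves the factor $O(\log n)$ for flows with a *distribution* over hierarchical partitions. Here a single partition must serve all demands. For cuts alone, a tree cut sparsifier of quality $q$ gives weak decompositions of overhead $O(q)$; see [Tree] for recent work on such trees. Vaughn [Vau] gives faster algorithms with the overhead of [ADK].

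Our ingredients come from several places.

- Correlated sampling is from [KT, Hol]. The square root saving under repetition underlies Raz's counterexample to strong parallel repetition [Raz] and the rounding of [BHH+].
- Conditioning on samples to reduce mutual information is used in [BRS, RT].
- The exponential form of our fractional clusterings is that of rate-distortion theory [Bla]. A potential like the one in Section 5.2 appears in [HRG].
- The test in Section 6.3 follows the filtering method of robust statistics [DHL] and the sketching of [SS].

Section 2 gives definitions, and Section 3 proves two lemmas about rounding. Section 4 states our results and their two subroutines. Sections 5 and 6 analyze the flow algorithm and the spectral algorithm. Appendix A proves the lower bound.

## 2 Preliminaries

The input $G=(V,E)$ is undirected and connected, with $n\ge2$ and positive capacities $c_e$. Degrees and volumes are weighted by capacity. For a partition $\mathcal P$ of $V$, we write $\mathcal P(v)$ for the cluster of $v$ and $\partial\mathcal P$ for the set of inter-cluster edges. Arithmetic on reals, including exponentials and logarithms, has unit cost.

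A *demand* $D$ assigns nonnegative amounts to pairs of vertices. Its *congestion* $\mathrm{cong}(D)$ is the least $\kappa$ such that $D$ can be routed with at most $\kappa c_e$ flow on each edge $e$. It *respects* $A:V\to\mathbb R_{\ge0}$ if the pairs containing $v$ have total amount at most $A(v)$, for every $v$. It is *inside* $\mathcal P$ if each of its pairs lies in one cluster.

**Definition 2.1 (Weak decompositions).** A partition $\mathcal P$

1. is a *weak $\phi$-flow decomposition* for $A$ if every $A$-respecting demand inside $\mathcal P$ has congestion at most $1/\phi$;
2. is a *weak $\phi$-cut decomposition* for $A$ if, for every $S\subseteq V$,
$$c(E(S,V\setminus S))\ge\phi\sum_{C\in\mathcal P}\min\{A(C\cap S),A(C\setminus S)\};$$
3. has *weak spectral gap* $\lambda$ if, for every $x\in\mathbb R^V$,
$$\sum_{e=\{u,v\}}c_e(x_u-x_v)^2\ge\lambda\sum_{C\in\mathcal P}\ \min_{a\in\mathbb R}\sum_{v\in C}\deg(v)(x_v-a)^2 .$$

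Property 1 implies Property 2: in each cluster, send the weight of the lighter side of $S$ to the heavier side. Property 3 implies Property 2 with $A=\deg$ and $\phi=\lambda/2$, by taking $x=\mathbf 1_S$. All three are preserved when $\mathcal P$ is refined.

For edge lengths $\ell\ge0$, let $|\ell|=\sum_ec_e\ell_e$ and let $\mathrm{dist}_\ell$ be the shortest path distance.

**Fact 2.2 (LP duality, see [LR]).** We have $\mathrm{cong}(D)=\max_{|\ell|=1}\sum_{\{u,v\}}D(u,v)\,\mathrm{dist}_\ell(u,v)$, and a maximizer can be found in polynomial time.

Entropy $H$, mutual information $I$ and relative entropy $\mathrm{KL}$ are in nats. We use Pinsker's inequality $\mathrm{TV}(P,Q)\le\sqrt{\mathrm{KL}(P\|Q)/2}$ for the total variation distance.

**Definition 2.3 (Channel, rate).** Fix a distribution $\mu$ on $V$ with full support. A *channel* $p$ assigns to each vertex $v$ a distribution $p_v$ on a common finite set. Draw $X\sim\mu$ and then $Y\sim p_X$. The *rate* of $p$ given $\mathcal P$ is
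$$R(p\mid\mathcal P)=I(X;Y\mid\mathcal P(X))=\sum_v\mu(v)\,\mathrm{KL}(p_v\,\|\,q_{\mathcal P(v)}),$$
where $q_C$ is the $\mu$-weighted average of $p_v$ over $v\in C$.

We think of a channel as a fractional clustering. Its rate is at most $H(X)\le\ln n$, and is zero exactly when $p_v$ is constant on each cluster. The channel $p\otimes p'$ draws independently from $p_v$ and $p'_v$, and $p^{\otimes t}$ draws $t$ independent samples from $p_v$.

**Lemma 2.4 (Correlated sampling [KT, Hol]).** Let $(P_v)_{v\in V}$ and $\bar P$ be distributions with $P_v\le\Gamma\bar P$ for all $v$. We can jointly sample labels $Z_v\sim P_v$ such that, for all $u,v$,
$$\Pr[Z_u\ne Z_v]\le\sqrt{2\,\mathrm{KL}(P_u\|P_v)}.$$
Each vertex inspects a geometric number of samples from $\bar P$, with mean $\Gamma$.

*Proof.* Draw a common sequence of independent pairs $(z_j,\theta_j)$, with $z_j\sim\bar P$ and $\theta_j$ uniform in $[0,\Gamma]$. Vertex $v$ takes the first $z_j$ with $\theta_j\bar P(z_j)\le P_v(z_j)$, which has distribution $P_v$. The first pair accepted by $u$ or $v$ is accepted by both with probability
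$$\frac{\sum_z\min(P_u(z),P_v(z))}{\sum_z\max(P_u(z),P_v(z))}\ge1-2\,\mathrm{TV}(P_u,P_v).$$
Now apply Pinsker's inequality. ∎

## 3 Rounding a channel via repeated sampling

To round a channel $p$, we label each vertex $v$ with a sample from $p_v^{\otimes t}$ and split each cluster according to the labels. Relative entropy is additive over independent samples. So Lemma 2.4 separates $u$ from $v$ with probability at most
$$\sqrt{2t\,\mathrm{KL}(p_u\|p_v)}.\tag{1}$$

The next lemma bounds the rate that remains. A *sufficient statistic* is a function of the $t$ samples such that, given its value, the distribution of the samples does not depend on $v$.

**Lemma 3.1.** Let $(Z_v)$ be random labels with any joint distribution, where $Z_v$ is distributed as a sample from $p_v^{\otimes t}$, or as a fixed sufficient statistic of it. Let $\mathcal P'$ be the refinement of $\mathcal P$ by these labels. Then
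$$\mathbb E\,R(p\mid\mathcal P')\le\frac{R(p^{\otimes t}\mid\mathcal P)}t\le\frac{\ln n}t.$$

*Proof.* Let $\omega=(Z_v)_{v\in V}$, and draw $(X,Y)$ independently of $\omega$. Conditioning cannot increase entropy, so
$$\mathbb E\,R(p\mid\mathcal P')=H(Y\mid\mathcal P(X),Z_X,\omega)-H(Y\mid X)\le H(Y\mid\mathcal P(X),Z_X)-H(Y\mid X).$$
Let $Y_1,Y_2,\dots$ be independent samples from $p_X$, and define
$$\iota_s=H(Y_{s+1}\mid\mathcal P(X),Y_1,\dots,Y_s)-H(Y\mid X).$$
The triple $(X,Z_X,Y)$ is distributed as $(X,(Y_1,\dots,Y_t),Y_{t+1})$, so the bound above equals $\iota_t$. Replacing $(Y_1,\dots,Y_t)$ by a sufficient statistic leaves the conditional distribution of $(X,Y_{t+1})$ unchanged, so the same holds in that case.

The samples are exchangeable, and therefore $\iota_s$ is nonincreasing in $s$. By the chain rule, $\iota_0+\dots+\iota_{t-1}=R(p^{\otimes t}\mid\mathcal P)$. Hence $t\,\iota_t\le R(p^{\otimes t}\mid\mathcal P)$. ∎

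The second lemma shows that information found after a rounding is new, up to the rate that the rounding left.

**Lemma 3.2.** If $\mathcal P'$ refines $\mathcal P$, then for all channels $p,p'$,
$$R(p\otimes p'\mid\mathcal P)\ge R(p\mid\mathcal P)+R(p'\mid\mathcal P')-R(p\mid\mathcal P').$$

*Proof.* Let $Y,Y'$ be the two outputs. By the chain rule,
$$R(p\otimes p'\mid\mathcal P)-R(p\mid\mathcal P)=H(Y'\mid Y,\mathcal P(X))-H(Y'\mid X).$$
The right side does not increase if we replace $\mathcal P$ by $\mathcal P'$. It then equals $R(p\otimes p'\mid\mathcal P')-R(p\mid\mathcal P')$, and $R(p\otimes p'\mid\mathcal P')\ge R(p'\mid\mathcal P')$. ∎

## 4 Weak expander decomposition via repeated sampling

### 4.1 The loss in recursive cutting

Recursive algorithms charge each cut to the drop that it causes in the logarithm of the cluster size. The total drop is $O(\log n)$, so any loss in a single step multiplies the final bound. This loss is $\log n$ in [ADK] and $\log\log n$ in [Ana]. In the spectral recursion, an eigenvalue $\lambda$ gives a cut of conductance $O(\sqrt\lambda)$, and the total is $O(\sqrt\lambda\log n)$.

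We do not charge a cut to its own progress. For flows, we reduce the rate from $r$ to $r/16$ at a cost of roughly $\sqrt{r\log n}$, and these costs sum to $O(\log n)$. For eigenvalues, we round $O(\log n)$ test vectors together at a cost of $O(\sqrt{\lambda\log n})$.

### 4.2 Our contribution: optimal weak decompositions

**Theorem 4.1.** Given a capacitated graph $G$, weights $A:V\to\mathbb R_{\ge0}$ and $\phi>0$, a randomized algorithm finds, in expected polynomial time, a weak $\phi$-flow decomposition $\mathcal P$ for $A$ with
$$c(\partial\mathcal P)=O(\phi\,A(V)\log n).$$

**Theorem 4.2.** Given a graph $G$ with polynomially bounded integer capacities and $\epsilon,\eta\in(0,\frac12]$, a randomized algorithm finds, with high probability, a partition $\mathcal P$ with $c(\partial\mathcal P)\le\epsilon\,c(E)$ and weak spectral gap $\Omega(\eta\epsilon^5/\log n)$. Its running time is $\tilde O\big((m+n^{1+\eta})\,\mathrm{poly}(1/\epsilon)\big)$.

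Appendix A shows that the factor $\log n$ is necessary in both theorems. We have not optimized the power of $\epsilon$.

**Corollary 4.3.** For every $k\ge1$ we can find, in expected polynomial time, a partition $\mathcal P$ with $c(\partial\mathcal P)\le c(E)/k$ and the following property. Form $G'$ by contracting each cluster to a node and joining each $v\in V$ to the node of its cluster with capacity $\deg(v)$. Then every demand $D$ on $V$ satisfies
$$\mathrm{cong}_{G'}(D)\le\mathrm{cong}_G(D)\le O(k\log n)\,\mathrm{cong}_{G'}(D).$$

*Proof.* Apply Theorem 4.1 with $A=\deg$ and $\phi=\Theta(1/(k\log n))$. A demand of congestion $1$ in $G$ respects the degrees, so its routing carries over to $G'$.

Conversely, take a routing of congestion $1$ in $G'$. Each passage through a contracted node enters and leaves by edges that correspond to two vertices of that cluster. These passages form a demand inside $\mathcal P$ that respects $2\deg$. Routing it adds congestion at most $2/\phi$. ∎

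**Remark 4.4.** Since refinement preserves Definition 2.1, Theorem 4.1 can be combined with induced guarantees. In an unweighted graph, run the algorithm of [Ana] on each cluster with parameter $\phi/\log\log n$. The overhead remains $O(\log n)$, and the clusters now also induce $(\phi/\log\log n)$-flow expanders.

### 4.3 Smoothing step

For flows we use channels whose outputs are vertices. Let $\mathrm{cong}(p)$ be the congestion needed to send $\mu(v)p_v(y)$ units from $v$ to $y$, simultaneously for all $v,y$. The following lemma turns a channel of low rate into one that is cheap to round, at a small price in congestion.

**Lemma 4.5.** Suppose that all capacities are at least $1/m$. The graph may be disconnected, provided that each cluster of $\mathcal P$ lies in one component. Given $\sigma>0$ and a channel $p$ with $\mathrm{cong}(p)\le\kappa$ and $R(p\mid\mathcal P)\le r$, we can find lengths $\ell$ and a channel $p'$ such that

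1. $\mathrm{cong}(p')\le\kappa+\sigma$;
2. $|\ell|\le2r/\sigma$;
3. $\mathrm{KL}(p'_u\|p'_v)\le\ell_e^2/2$ for every edge $e=\{u,v\}$ inside a cluster.

The running time is polynomial in the input size, $r$ and $1/\sigma$.

### 4.4 Testing step

For the spectral problem, give each vertex $v$ exactly $\lceil n\deg(v)/\mathrm{vol}(V)\rceil$ *tokens*. There are $N\le2n$ tokens. Let $\mu(v)$ be the fraction that belongs to $v$, so that
$$\deg(v)\le4c(E)\,\mu(v).\tag{2}$$
For a scalar or vector valued function $x$ on $V$, define
$$\mathcal E(x)=\frac1{c(E)}\sum_{e=\{u,v\}}c_e\|x_u-x_v\|^2,\qquad \mathrm{Var}_{\mathcal P}(x)=\sum_{C\in\mathcal P}\min_a\sum_{v\in C}\mu(v)\|x_v-a\|^2.$$
Let $\mathcal P_S$ be the partition obtained from $\mathcal P$ by making each vertex of $S$ a singleton.

**Lemma 4.6.** Let $G$ be as in Theorem 4.2. Given $\mathcal P$, $\delta\in(0,1)$ and $1\le\tau\le\mathrm{poly}(n)$, in time $\tilde O(m/\delta)$ we can find, with high probability, either

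1. a set $S$ with $\mu(S)=O(\delta)$ such that $\mathrm{Var}_{\mathcal P_S}(x)\le O(\tau)\,\mathcal E(x)$ for all $x\in\mathbb R^V$; or
2. a *witness* $y\in[-1,1]^V$ with $\mathrm{Var}_{\mathcal P}(y)=\delta/432$ and $\mathcal E(y)\le\delta/\tau$.

## 5 Analysis of the flow decomposition

Section 5.1 gives the algorithm, Section 5.2 proves Lemma 4.5, and Section 5.3 shows that a channel of very small rate certifies a weak decomposition. Section 5.4 proves Theorem 4.1.

### 5.1 The Algorithm

We may assume $A(V)>0$. Let $A'(v)=A(v)+A(V)/n$ and $\mu=A'/A'(V)$, so that $\mu(v)\ge1/(2n)$. Divide all capacities by $\phi A'(V)$. In these units, we need a partition with $c(\partial\mathcal P)=O(\log n)$ such that every $\mu$-respecting demand inside it has congestion at most $1$.

Delete all edges of capacity below $1/m$. Their total capacity is at most $1$, and we count all of them as cut. Set
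$$r_i=16^{-i}\ln n,\qquad\sigma_i=2^{-i-2},\qquad t_i=3\cdot16^{i+1}.$$

> **Algorithm 1.** Let $\mathcal P_0$ be the partition into connected components, and let $p^0_v$ be the point mass at $v$. For $i=0,1,\dots$, while $r_i>1/(16n)$:
>
> 1. Apply Lemma 4.5 to $\mathcal P_i$ and $p^i$, with parameters $r_i$ and $\sigma_i$, to get lengths $\ell^i$ and a channel $p^{i+1}$.
> 2. Sample labels from $(p^{i+1}_v)^{\otimes t_i}$ using Lemma 2.4. Let $\mathcal P_{i+1}$ be the refinement of $\mathcal P_i$ by these labels.
> 3. If $R(p^{i+1}\mid\mathcal P_{i+1})>r_{i+1}$, or the newly cut capacity exceeds $3\sqrt{t_i}\,|\ell^i|$, redo Step 2.
>
> Return the last partition.

### 5.2 A channel of low rate can be smoothed

*Proof of Lemma 4.5.* Let $q_C$ be the cluster averages of $p$. Since $p$ has finite congestion, $q_C$ is supported on the component that contains $C$. For lengths $\ell$, define
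$$W_v(\ell)=\sum_yq_{\mathcal P(v)}(y)\,e^{-\mathrm{dist}_\ell(v,y)},\qquad p^\ell_v(y)=\frac{q_{\mathcal P(v)}(y)\,e^{-\mathrm{dist}_\ell(v,y)}}{W_v(\ell)},$$
and the potential $\Psi(\ell)=-\sum_v\mu(v)\ln W_v(\ell)$.

Expanding the inequality $\mathrm{KL}(p_v\|p_v^\ell)\ge0$ gives
$$-\ln W_v(\ell)\le\mathrm{KL}(p_v\|q_{\mathcal P(v)})+\mathbb E_{y\sim p_v}\mathrm{dist}_\ell(v,y).$$
We average over $v$ and use Fact 2.2 to obtain, for every $\ell$,
$$\Psi(\ell)\le r+\kappa|\ell|.\tag{3}$$

Start with $\ell=0$, where $\Psi=0$. As long as $\mathrm{cong}(p^\ell)>\kappa+\sigma$, Fact 2.2 supplies lengths $\ell'$ with $|\ell'|=1$ and
$$\sum_v\mu(v)\,\mathbb E_{y\sim p^\ell_v}\mathrm{dist}_{\ell'}(v,y)>\kappa+\sigma.$$
We then add $\alpha\ell'$ to $\ell$, where $\alpha=\sigma/m^2$.

The capacities are at least $1/m$, so $\mathrm{dist}_{\ell'}\le m$ within each component. Also $\mathrm{dist}_{\ell+\alpha\ell'}\ge\mathrm{dist}_\ell+\alpha\,\mathrm{dist}_{\ell'}$. Therefore
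$$\frac{W_v(\ell+\alpha\ell')}{W_v(\ell)}\le\mathbb E_{y\sim p^\ell_v}e^{-\alpha\,\mathrm{dist}_{\ell'}(v,y)}\le1-\alpha\,\mathbb E_{y\sim p^\ell_v}\mathrm{dist}_{\ell'}(v,y)+\frac{\alpha^2m^2}2 .$$
Since $-\ln w\ge1-w$, the step raises $\Psi$ by at least $\alpha(\kappa+\sigma/2)$. It raises $|\ell|$ by exactly $\alpha$. So $\Psi(\ell)\ge(\kappa+\sigma/2)|\ell|$ at all times, and (3) gives $|\ell|\le2r/\sigma$. The process therefore stops within $2rm^2/\sigma^2$ steps. The final channel $p'=p^\ell$ satisfies Properties 1 and 2.

For Property 3, let $e=\{u,v\}$ lie inside a cluster, and let
$$\xi(y)=\mathrm{dist}_\ell(v,y)-\mathrm{dist}_\ell(u,y)\in[-\ell_e,\ell_e].$$
Both endpoints use the same $q_C$, so $p'_v$ is proportional to $p'_u\,e^{-\xi}$. Taking expectations under $p'_u$, Hoeffding's lemma gives
$$\mathrm{KL}(p'_u\|p'_v)=\ln\mathbb E\,e^{-(\xi-\mathbb E\xi)}\le\frac{(2\ell_e)^2}8=\frac{\ell_e^2}2.\qquad∎$$

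### 5.3 Small rate implies routability

**Lemma 5.1.** If $R(p\mid\mathcal P)\le1/(16n)$, then every $\mu$-respecting demand $D$ inside $\mathcal P$ has congestion at most $2\,\mathrm{cong}(p)$.

*Proof.* Since $\mu(v)\ge1/(2n)$, every vertex has $\mathrm{KL}(p_v\|q_{\mathcal P(v)})\le1/8$. By Pinsker's inequality, $\mathrm{TV}(p_v,q_{\mathcal P(v)})\le1/4$. So any $u,v$ in one cluster satisfy $\sum_y\min(p_u(y),p_v(y))\ge1/2$.

Split the amount $D(u,v)$ among intermediate vertices $y$ in proportion to $\min(p_u(y),p_v(y))$, and connect both $u$ and $v$ to $y$. In total, an endpoint $v$ must send at most $\sum_uD(u,v)\cdot2p_v(y)\le2\mu(v)p_v(y)$ to $y$. This is at most twice the demand that defines $\mathrm{cong}(p)$. ∎

### 5.4 Proof of Theorem 4.1

Algorithm 1 maintains
$$R(p^i\mid\mathcal P_i)\le r_i\qquad\text{and}\qquad\mathrm{cong}(p^i)\le\sum_{j<i}\sigma_j\le\tfrac12 .$$
Both hold for $i=0$. Step 3 preserves the first, and Lemma 4.5(1) preserves the second. So by Lemma 5.1, every $\mu$-respecting demand inside the final partition has congestion at most $1$.

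By Step 3 and Lemma 4.5(2), iteration $i$ cuts capacity at most
$$3\sqrt{t_i}\cdot\frac{2r_i}{\sigma_i}=96\sqrt3\cdot2^{-i}\ln n.$$
Together with the deleted edges, the total is at most $1+333\ln n$. In the original units this is $O(\phi A(V)\log n)$.

It remains to bound the running time. By Lemma 3.1, Step 2 leaves expected rate at most $(\ln n)/t_i=r_{i+1}/3$. By (1) and Lemma 4.5(3), it cuts an edge $e$ inside a cluster with probability at most $\sqrt{t_i}\,\ell^i_e$. By Markov's inequality, each attempt passes both checks of Step 3 with probability at least $1/3$.

There are $O(\log n)$ iterations, and $t_i$ and $1/\sigma_i$ are $O(n\log n)$. In Lemma 2.4 we let $\bar P$ be the average of the $n$ product distributions and take $\Gamma=n$. We can sample from $\bar P$ and evaluate it in polynomial time. Hence the expected running time is polynomial. ∎

## 6 Analysis of the spectral decomposition

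Section 6.1 gives the algorithm, and Section 6.2 shows that it cannot find too many witnesses. Section 6.3 proves Lemma 4.6, and Section 6.4 proves Theorem 4.2.

### 6.1 The Algorithm

A list $\mathbf y=(y^1,\dots,y^d)$ of witnesses defines a channel $p^{\mathbf y}$. At vertex $v$ it outputs $d$ independent bits, where bit $i$ equals $1$ with probability $\frac12+\frac14y^i_v$. Concatenating two lists corresponds to taking the product of their channels.

For bits with means $\beta,\beta'\in[\frac14,\frac34]$, the relative entropy lies between $2(\beta-\beta')^2$ and $\frac{16}3(\beta-\beta')^2$. So a witness $y$ for $\mathcal P$ satisfies
$$R(p^y\mid\mathcal P)\ge\frac{\mathrm{Var}_{\mathcal P}(y)}8=\frac\delta{3456}=:\rho,\qquad\mathrm{KL}(p^y_u\|p^y_v)\le\frac{(y_u-y_v)^2}3.\tag{4}$$

**Lemma 6.1.** Given a partition $\mathcal P$, a list $\mathbf y$ of $d$ witnesses and an integer $t\ge1$, let $b=1+\frac{2d\ln(t+1)}{\eta\ln n}$. In time $\tilde O(d(m+n^{1+\eta}+nt))$, with high probability, we can compute a random refinement $\mathcal P'=\mathrm{Round}(\mathcal P,\mathbf y,t)$ such that

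1. the newly cut capacity is at most $2c(E)\sqrt{tbd\delta/\tau}$;
2. $\mathbb E\,R(p^{\mathbf y}\mid\mathcal P')\le2d\ln(t+1)/t$.

*Proof.* For $t$ samples from $p^{\mathbf y}_v$, the vector that counts the ones in each of the $d$ coordinates is a sufficient statistic. It takes at most $(t+1)^d$ values, so $R((p^{\mathbf y})^{\otimes t}\mid\mathcal P)\le d\ln(t+1)$.

Split the list into blocks of at most $\max\{1,\lfloor\eta\ln n/\ln(t+1)\rfloor\}$ witnesses, using at most $b$ blocks. The counts of one block take $\Gamma\le\max\{n^\eta,t+1\}$ values. Sample them by Lemma 2.4 with $\bar P$ uniform, independently for different blocks, and refine $\mathcal P$ by all the counts. By Lemma 3.1, the expected remaining rate is at most $d\ln(t+1)/t$.

By (1), (4) and the Cauchy–Schwarz inequality, $u$ and $v$ get different labels with probability at most
$$\sum_{\text{blocks }B}\Big(t\sum_{i\in B}(y_u^i-y_v^i)^2\Big)^{1/2}\le\Big(tb\sum_{i=1}^d(y_u^i-y_v^i)^2\Big)^{1/2}.$$
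By Jensen's inequality and $\mathcal E(y^i)\le\delta/\tau$, the expected newly cut capacity is at most $c(E)\sqrt{tbd\delta/\tau}$.

Repeat the sampling until Property 1 holds. Each attempt succeeds with probability at least $1/2$, so this conditioning at most doubles the expected rate. ∎

We now fix the parameters. Let $\delta$ be a sufficiently small constant multiple of $\epsilon$. Let $J$ be the least integer with $2^J\rho>2\ln n$. For $0\le j<J$, let $t_j=\lceil t\,2^{(J-j)/2}\rceil$, where $t=\Theta(\delta^{-1}\ln(1/\delta))$ is large enough that
$$\sum_{j<J}\frac{\ln(t_j+1)}{t_j}=O\Big(\frac{\ln t}t\Big)\le\frac\rho4.\tag{5}$$
Let $\tau$ be a sufficiently large constant multiple of $\ln n/(\eta\epsilon^5)$. We may assume $\tau\le\mathrm{poly}(n)$, since the partition $\{V\}$ already has inverse polynomial spectral gap.

> **Algorithm 2.** $\mathrm{Search}(\mathcal P,j)$ either halts the whole computation or returns a list of $2^j$ witnesses.
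>
> If $j=0$, apply Lemma 4.6 to $\mathcal P$. In Case 1, halt and output $\mathcal P_S$. In Case 2, return the witness.
>
> If $j>0$:
>
> 1. $\mathbf y\gets\mathrm{Search}(\mathcal P,j-1)$.
> 2. $\mathcal P'\gets\mathrm{Round}(\mathcal P,\mathbf y,t_{j-1})$.
> 3. $\mathbf y'\gets\mathrm{Search}(\mathcal P',j-1)$.
> 4. Discard $\mathcal P'$ and return the concatenation of $\mathbf y$ and $\mathbf y'$.

We run $\mathrm{Search}(\{V\},J)$, and start again if it returns a list. Step 4 is where edges are saved. The cut made for $\mathbf y$ is undone, and if these witnesses are needed later, they are rounded together with $\mathbf y'$.

### 6.2 The search halts

**Lemma 6.2.** $\mathrm{Search}(\{V\},J)$ returns a list with probability at most $1/2$.

*Proof.* Call $R(p^{\mathbf y}\mid\mathcal P')$ the *loss* of a rounding in Step 2. We claim that if $\mathrm{Search}(\mathcal P,j)$ returns a list $\mathbf z$, then $R(p^{\mathbf z}\mid\mathcal P)$ is at least $2^j\rho$ minus the total loss of the roundings made during that call. For $j=0$ this is (4), and the inductive step is Lemma 3.2.

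The whole run rounds at most $2^{J-1-j}$ lists of length $2^j$. By Lemma 6.1(2) and (5), its expected total loss is at most
$$\sum_{j<J}2^{J-1-j}\cdot\frac{2\cdot2^j\ln(t_j+1)}{t_j}\le\frac{2^J\rho}4.$$
So with probability at least $1/2$, the total loss is at most $2^J\rho/2$. In that event a returned list would have rate at least $2^J\rho/2>\ln n$, which is impossible. ∎

### 6.3 Finding a witness or a certificate

We use the following published tools.

- **Explicit expanders [CGL+].** On any number of vertices, we can construct in linear time a $\phi_0$-expander of maximum degree at most $9$, where $\phi_0>0$ is an absolute constant.
- **Pruning [SW, Theorem 1.3].** Suppose $k\le\phi_0m'/10$ edges are deleted from a $\phi_0$-expander with $m'$ edges. In time $O(k\log m'/\phi_0^2)$ we can remove a vertex set of volume at most $8k/\phi_0$ so that the rest is a $\phi_0/6$-expander.
- **Cheeger's inequality.** The normalized Laplacian of a $\psi$-expander has second eigenvalue at least $\psi^2/2$.
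- **Laplacian solvers [ST].** A Laplacian system can be solved to relative error $\zeta$ in time $\tilde O(m\log(1/\zeta))$.

*Proof of Lemma 4.6.* Place an explicit expander on the tokens of each cluster, and let $K$ be the set of all their edges. A function $x$ on $V$ gives each token the value of its vertex. For $f\in K$, let $\Delta_fx$ be the difference between the values at its ends. For $F\subseteq K$, let
$$Q_F(x)=\frac1N\sum_{f\in F}\|\Delta_fx\|^2 .$$
The degree bound gives $Q_K(x)\le18\,\mathrm{Var}_{\mathcal P}(x)$. Starting from $F=K$, we delete edges from $F$ until $Q_F\le O(\tau)\mathcal E$.

*The embedding.* Let $L$ and $L_F$ be the matrices of the forms $\mathcal E$ and $Q_F$ on $\mathbb R^V$. Let $L^+$ be the pseudoinverse of $L$, and let $T=(L^+)^{1/2}L_F(L^+)^{1/2}$. Then $Q_F\le\|T\|\,\mathcal E$, and $\|T\|\le\mathrm{poly}(n)$. Set $k=\lceil\log_2n\rceil$, and let $x^*_v$ be row $v$ of $(L^+)^{1/2}T^k$. Then
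$$Q_F(x^*)=\mathrm{tr}\,T^{2k+1},\qquad\mathcal E(x^*)=\mathrm{tr}\,T^{2k}.$$
If $F'\subseteq F$ has the corresponding matrix $T'\preceq T$, then
$$\mathrm{tr}\,(T')^{2k+1}\le\mathrm{tr}(T'T^{2k})=Q_{F'}(x^*).\tag{6}$$
Indeed, a unit eigenvector $w$ of $T'$ with eigenvalue $\nu$ satisfies $w^\top T^{2k}w\ge(w^\top Tw)^{2k}\ge\nu^{2k}$, by Jensen's inequality.

Write $L=B^\top B$ for a weighted incidence matrix $B$. The rows of $(L^+L_F)^kL^+B^\top$ have the same pairwise distances as $x^*$. We multiply this matrix by a scaled Gaussian matrix with $O(\log n)$ columns, using $O(\log^2n)$ Laplacian solves with error $n^{-O(\log n)}$. This takes time $\tilde O(m)$. By the Johnson–Lindenstrauss lemma, with high probability the resulting vectors $x_v$ preserve all squared distances of $x^*$ within a factor of $2$, up to an arbitrarily small inverse polynomial additive error.

*The filter.* Each $f\in K$ has a counter $z_f$, initially zero. Let $\bar z=\frac1N\sum_fz_f$. In each round, compute $x$ for the current $F$.

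If $Q_F(x)\le1+\tau\mathcal E(x)$, stop. In this case let $s=(\mathrm{tr}\,T^{2k+1})^{1/(2k+1)}$. Hölder's inequality gives $\mathrm{tr}\,T^{2k}\le2s^{2k}$, so $s^{2k+1}\le O(1)+O(\tau)s^{2k}$. Hence $\|T\|\le s=O(\tau)$.

Otherwise, rescale $x$ at a weighted median, so that the edges of $F$ with $\|\Delta_fx\|\ge1$ carry at least half of $Q_F(x)$, and so do those with $\|\Delta_fx\|\le1$. Add $\min\{1,\|\Delta_fx\|^2\}$ to $z_f$ for each $f\in F$, and delete the edges with $z_f\ge1$. For the rescaled $x$,
$$\bar z\text{ increases by at least }Q_F(x)/2\ge\tau\mathcal E(x)/2.\tag{7}$$

The deleted edges carry at least half of $Q_F(x)$, and hence at least $1/9$ of $Q_F(x^*)$. By (6), $\mathrm{tr}\,T^{2k+1}$ drops to at most $8/9$ of its value. This trace starts below $n^{O(\log n)}$ and is at least $1/3$ in any round that does not stop. So there are $O(\log^2n)$ rounds. We distinguish two cases according to the final value of $\bar z$.

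*Case 1: $\bar z\le\delta$.* At most $\delta N$ edges were deleted. If a cluster lost more than a $\phi_0/10$ fraction of its edges, discard all its tokens. Otherwise, prune it, and also discard any token that lost all its edges. In total, $O(\delta N)$ tokens are discarded.

Let $S$ consist of the vertices that lost more than half of their tokens, so $\mu(S)=O(\delta)$. The surviving tokens of each cluster form an expander of constant conductance in $F$. By Cheeger's inequality, every $x\in\mathbb R^V$ satisfies
$$\mathrm{Var}_{\mathcal P_S}(x)\le\frac2N\sum_{C\in\mathcal P}\min_a\sum_{\text{surviving tokens }w\text{ of }C}(x_w-a)^2=O(Q_F(x))=O(\tau)\,\mathcal E(x).$$

*Case 2: $\bar z>\delta$.* Let $\hat x_v$ be the concatenation of the rescaled vectors $x_v$ from all rounds that did not stop. By (7), $\mathcal E(\hat x)\le2\bar z/\tau$. No counter exceeds $2$, so $z_f\le2\min\{1,\|\Delta_f\hat x\|^2\}$.

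Draw a standard Gaussian vector $g$ and a uniform angle $\theta$, and set $y_v=\cos(\langle g,\hat x_v\rangle+\theta)$. Writing $h=\|\hat x_u-\hat x_v\|^2$, we have
$$\mathbb E(y_u-y_v)^2=1-e^{-h/2}\in\big[\tfrac13\min\{1,h\},\ \tfrac12h\big].$$
So $\mathbb E\,Q_K(y)\ge\bar z/6$ and $\mathbb E\,\mathcal E(y)\le\bar z/\tau$. The variable $Q_K(y)-\frac\tau{12}\mathcal E(y)$ is at most $18$ and has mean at least $\delta/12$. With high probability, one of $O(\delta^{-1}\log n)$ trials makes it at least $\delta/24$. For that trial,
$$18\,\mathrm{Var}_{\mathcal P}(y)\ge\frac\delta{24}+\frac\tau{12}\,\mathcal E(y).$$
Hence $\mathrm{Var}_{\mathcal P}(y)\ge\delta/432$ and $\mathcal E(y)\le216\,\mathrm{Var}_{\mathcal P}(y)/\tau$. Scaling $y$ down to variance exactly $\delta/432$ gives a witness. ∎

### 6.4 Proof of Theorem 4.2

By Lemmas 4.6 and 6.2, with high probability one of the first $O(\log n)$ runs halts and outputs a partition $\mathcal P_S$. By Lemma 4.6(1) and (2), its weak spectral gap is $\Omega(1/\tau)=\Omega(\eta\epsilon^5/\log n)$.

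When the run halts, $\mathcal P$ has been obtained from $\{V\}$ by at most one rounding of a list of length $2^j$ for each $j<J$. All other roundings were discarded. We have $2^J\delta=O(\ln n)$ and $2^{j-J}\ln(t_j+1)=O(\ln t)$. So the parameter $b$ of Lemma 6.1 is $O(\ln t/(\eta\delta))$ in each of these roundings. Since $t_j2^j=O(t\,2^J\,2^{-(J-j)/2})$, we get
$$\frac{c(\partial\mathcal P)}{c(E)}\le O\left(\sqrt{\frac{t\ln t\,\ln n}{\eta\delta\tau}}\right)\sum_{j<J}2^{-(J-j)/4}=O\left(\sqrt{\frac{\ln n}{\eta\delta^3\tau}}\right)\le\frac\epsilon2,$$
by the choice of $\tau$. By (2), isolating the vertices of $S$ cuts additional capacity at most $4c(E)\mu(S)$. This is at most $\epsilon\,c(E)/2$ by the choice of $\delta$.

Each run makes $O(2^J)=O(\epsilon^{-1}\log n)$ calls to Lemmas 4.6 and 6.1, in which $d$ and $t_j$ are $\mathrm{poly}(\epsilon^{-1}\log n)$. The total time is therefore $\tilde O((m+n^{1+\eta})\,\mathrm{poly}(1/\epsilon))$. ∎

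## A The Lower Bound for Weak Decompositions

We check that the hypercube example of [AALO] also applies to weak decompositions.

**Lemma A.1.** Let $G$ be the hypercube on $n=2^d$ vertices. If a weak $\phi$-cut decomposition $\mathcal P$ for $A=\deg$ cuts at most half of the edges, then $\phi\le5/d$.

*Proof.* By the edge isoperimetric inequality, a set $C$ spans at most $\frac12|C|\log_2|C|$ edges. At least $d\,2^{d-2}$ edges are uncut. So a uniformly random vertex $X$ has $H(X\mid\mathcal P(X))\ge d/2$ bits, and some coordinate $i$ has $H(X_i\mid\mathcal P(X))\ge1/2$ bit.

The binary entropy function is concave and is below $1/2$ on $[0,1/10]$. Hence at least $n/10$ vertices hold the minority value of coordinate $i$ in their cluster. The cut along coordinate $i$ has $n/2$ edges, so Definition 2.1(2) gives $n/2\ge\phi\,dn/10$. ∎

With $\phi=6/d$, every weak $\phi$-flow decomposition of the hypercube therefore cuts more than $m/2=\Omega(\phi m\log n)$ edges. Likewise, every partition that cuts at most half of its edges has weak spectral gap at most $10/\log_2n$. So the factor $\log n$ in Theorems 4.1 and 4.2 cannot be improved.
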